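\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amscd, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ft}{\mathbf{F}_2}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathfrak{I}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sqbar}{\overline{Sq}{}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Stiefel-Whitney classes and the logarithm]{Stiefel-Whitney classes, the logarithm,\\ and the graded representation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

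\begin{abstract}
Guillot and Min\'a\v{c} constructed a ring homomorphism from the $\gamma$-graded real $K$-theory of a space to a subquotient of its mod~$2$ cohomology, and used it to compare the Milnor $K$-theory of a field with the graded representation ring of its Galois group. We give short proofs of both theorems. The topological one comes from lifting a total Stiefel-Whitney class to the integers, taking its logarithm, and applying Legendre's formula to the coefficients. The field-theoretic one comes from a single $2$-dimensional representation, with no distinction of cases.
\end{abstract}

\maketitle

\section{Introduction}

In the article where he stated his conjectures on the mod~$2$ $K$-theory $k_*(F)$ of a field, Milnor~\cite{milnor} studied quadratic forms through their Stiefel-Whitney classes. On the $n$-th power of the fundamental ideal, the first class which can be non-zero is~$w_{2^{n-1}}$, and it detects a symbol of degree~$n$ only after multiplication by a power of the class~$\ell(-1)$. In Galois cohomology, the information lost is the graded ideal~$\id_F$ with components
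\[ \id_F^n = \{ x \in H^n(F) : \ell(-1)^{2^{n-1}-n}\, x = 0 \} \qquad (n \ge 1) \, . \]
(Cohomology always has coefficients in~$\ft$.)

Guillot and Min\'a\v{c}~\cite{GM} found a counterpart of this for an arbitrary space~$X$. Write $\sum_k \Sqbar^k$ for the inverse of the total Steenrod square, so that $\Sqbar^k$ is the antipode of~$Sq^k$, and put
\[ \theta_n = \Sqbar^{2^{n-1}-n} \qquad (n \ge 1) \, . \]
These are the operations of~\cite{GM}; see Remark~2.6 there. Let $\W^*(X) \subset H^*(X)$ be the ring generated by all Stiefel-Whitney classes of real vector bundles. Let $KO(X)$ be the Grothendieck ring of these bundles, and $\gr KO(X)$ the graded ring of its $\gamma$-filtration, which carries algebraic Chern classes~$c_i$. The first of the two main results of~\cite{GM} reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{GM}}] \label{thm-A}
For every space~$X$, the groups
\[ \id_X^n = \{ x \in \W^n(X) : \theta_n x = 0 \} \qquad (n \ge 1) \]
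add up to an ideal~$\id_X$ of~$\W^*(X)$, and there is a homomorphism of graded rings
\[ \omega \colon \gr KO(X) \longrightarrow \W^*(X)/\id_X \]
such that $\omega(c_i(\rho)) = w_i(\rho)$ for all $\rho \in KO(X)$ and $i \ge 1$.
\end{thm}

The second result, from which~\cite{GM} takes its title, is about fields. In it $G$ is the absolute Galois group of~$F$, its quotient~$\G$ is the $W$-group, and $R(-,\kk)$ is the representation ring over~$\kk$. Milnor's map to Galois cohomology is written~$h_F$, and the subscript ``dec'' denotes the subring generated in degree~$1$.

\begin{thm}[{\cite[Theorem 1.3]{GM}}] \label{thm-B}
For every field~$F$ and every field~$\kk$ of characteristic~$\ne 2$, there are homomorphisms of graded rings
\[ \zeta \colon k_*(F) \to \gr R(G,\kk) \otimes \ft \, , \qquad
   \zeta \colon k_*(F) \to (\gr R(\G,\kk) \otimes \ft)_{dec} \, , \]
which send $\ell(a)$ to the first Chern class of the quadratic character of~$a$. When $F$ has characteristic~$\ne 2$ and $\kk$ embeds in~$\R$, the following squares commute:
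\[ \begin{CD}
k_*(F) @>{\zeta}>> \gr R(G,\kk) \otimes \ft \\
@V{h_F}VV @VV{\omega}V \\
H^*(F) @>>> H^*(F)/\id_F
\end{CD}
\qquad
\begin{CD}
k_*(F) @>{\zeta}>> (\gr R(\G,\kk) \otimes \ft)_{dec} \\
@V{h_F}VV @VV{\omega}V \\
H^*(\G)_{dec} @>>> H^*(\G)_{dec}/\id_\G \, .
\end{CD} \]
\end{thm}

Our purpose is to simplify the proofs. The difficulty in Theorem~\ref{thm-A} is to compute the Stiefel-Whitney classes of $(L_1-1)\cdots(L_n-1)$, for line bundles~$L_i$. In~\cite[\S2]{GM} this takes four steps. An induction based on a lemma about twisting by a line bundle shows that the classes vanish below degree~$2^{n-1}$. The next class is written as a product of $2^{n-1}$ linear forms. This product is expanded by a divisibility argument. Finally the expansion is recognized as a Steenrod operation by means of the dual Steenrod algebra. The twisting lemma is then needed again to show that $\id_X$ is an ideal.

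We replace these steps by one calculation, Lemma~\ref{lem-log}. The total class lifts to a power series over~$\Z$ whose logarithm has the coefficients
\[ \pm \frac{(k_1 + \cdots + k_n - 1)!}{k_1! \cdots k_n!} \, , \]
and Legendre's formula tells us which of these are odd. This determines every Stiefel-Whitney class below degree~$2^n$, a range twice as long as in~\cite{GM}. The additional classes are exactly those which occur in the Cartan formula for~$\theta_{n+1}$, so the same calculation leads to the ideal property.

As for Theorem~\ref{thm-B}, the proof in~\cite[\S4]{GM} checks the Steinberg relation in three separate cases. It appeals to the solution of the Galois embedding problems for $D_4$ and for~$\Z/4$, and to relations in three graded representation rings. One homomorphism $G \to D_4$, written down explicitly and not required to be onto, turns out to cover all cases.

\begin{rmk}
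Several ideas below are borrowed. From~\cite{GM} we keep the use of $w_{2^{n-1}}$ and of the splitting principle to define~$\omega$, and the use of the classical Lemma~\ref{lem-wu} for the ideal property. The identity~\eqref{eq-steinberg} in the representation ring of~$D_4$ comes from the proof of their Proposition~3.12 (see~\cite{chetard} for more on such rings), and the dihedral extension which we combine with it is classical. The mod~$2$ reduction of our power series goes back to Milnor~\cite[\S3]{milnor}, and Zibrowius~\cite[Lemma~4.6]{zibrowius} uses it for symmetric line bundles on schemes. The link between denominators of the Chern character and the operations~$\Sqbar^k$ is due to Adams~\cite{adams}. Our logarithm has $\pm (m-1)!\, ch_m$ as its term of degree~$m$ when the $L_i$ are complex, so Lemma~\ref{lem-log} is a close relative of his integrality theorem, although it does not depend on it. We have not seen the logarithm applied to Theorem~\ref{thm-A} before.
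\end{rmk}

Section~\ref{sec-ideal} deals with the ideal, Section~\ref{sec-character} with~$\omega$, and Section~\ref{sec-milnor} with fields. No result of~\cite{GM} is assumed. Voevodsky's theorem is quoted once, at the very end, in order to write the lower right corner of the first square as $H^*(F)/\id_F$; it serves the same purpose in~\cite{GM}.

\section{The ideal attached to a space} \label{sec-ideal}

This section proves the first half of Theorem~\ref{thm-A}. Cohomology is singular cohomology. Vector bundles have constant rank, as is automatic over a connected base. (To allow locally constant rank, put $\W^0(X) = H^0(X)$ and read the proofs on each path component.)

We rely on the following standard facts (see~\cite{MS} for background). The total Stiefel-Whitney class~$w$ takes sums in~$KO(X)$ to products in~$\prod_d H^d(X)$, and $w_1$ takes tensor products of line bundles to sums. Given finitely many bundles over~$X$, there is a map $Y \to X$, injective in cohomology, along which they all pull back to sums of line bundles. This is the \emph{splitting principle}; one takes for~$Y$ an iterated flag bundle over a CW approximation of~$X$.

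\subsection{Stiefel-Whitney classes below degree~$2^n$}

By the Cartan formula, the total square~$Sq$ is a ring automorphism of~$\prod_d H^d(X)$. Write $x_{[d]}$ for the component of degree~$d$ of~$Sq^{-1}x$. Thus
\[ \theta_n x = x_{[2^{n-1}]} \qquad \text{for } x \in H^n(X) \, . \]
If $t$ has degree~$1$, then $Sq(t^{2^j}) = t^{2^j} + t^{2^{j+1}}$, and summing over~$j$ gives
\begin{equation} \label{eq-inverse}
Sq^{-1} t = t + t^2 + t^4 + t^8 + \cdots \, .
\end{equation}
For classes $t_1, \ldots, t_n$ of degree~$1$ we therefore have $(t_1 \cdots t_n)_{[d]} = P_d(t_1, \ldots, t_n)$, where
\[ P_d = \sum_{2^{r_1} + \cdots + 2^{r_n} = d} t_1^{2^{r_1}} \cdots t_n^{2^{r_n}} \, . \]

\begin{thm} \label{thm-sw}
Let $L_1, \ldots, L_r$ be line bundles over~$X$, put $t_i = w_1(L_i)$, and let $f$ be a homogeneous polynomial of degree~$n \ge 1$ with integer coefficients. Set
\[ \rho = f(L_1 - 1, \ldots, L_r - 1) \, , \qquad x = f(t_1, \ldots, t_r) \, . \]
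Then, modulo classes of degree~$\ge 2^n$,
\[ w(\rho) = 1 + \sum_{j=0}^{n-1} x_{[2^n - 2^j]} \, . \]
In particular $w_d(\rho) = 0$ for $0 < d < 2^{n-1}$, and $w_{2^{n-1}}(\rho) = \theta_n x$.
\end{thm}

\begin{ex}
For $\rho = (L_1-1)(L_2-1)(L_3-1)$, the only positive degrees below~$8$ which occur are $4$, $6$ and~$7$. With sums taken over the distinct permutations of a monomial,
\[ w_4 = \sum t_1^2 t_2 t_3 \, , \qquad w_6 = t_1^2 t_2^2 t_3^2 + \sum t_1^4 t_2 t_3 \, , \qquad w_7 = \sum t_1^4 t_2^2 t_3 \, . \]
\end{ex}

The theorem is a translation of the next lemma, in which the $t_i$ are indeterminates. For $S \subset \{1, \ldots, n\}$ we put $t_S = \sum_{i \in S} t_i$.

\begin{lem} \label{lem-log}
In $\Z[[t_1, \ldots, t_n]]$, modulo~$2$ and modulo terms of degree~$\ge 2^n$,
\[ \prod_{S} (1 + t_S)^{(-1)^{n - |S|}} \equiv 1 + \sum_{j=0}^{n-1} P_{2^n - 2^j} \, . \]
\end{lem}

\begin{proof}
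Call the product~$U$ and the right-hand side~$1+P$. By inclusion-exclusion, $\sum_S (-1)^{n-|S|} t_S^m$ consists of those terms of $(t_1 + \cdots + t_n)^m$ which involve every variable. Hence, over~$\Q$,
\[ \log U = \sum_{k_1, \ldots, k_n \ge 1} (-1)^{m-1} \frac{(m-1)!}{k_1! \cdots k_n!} \, t_1^{k_1} \cdots t_n^{k_n} \, , \qquad m = k_1 + \cdots + k_n \, . \]
Legendre's formula says that $k!$ has $2$-adic valuation $k - s(k)$, where $s(k)$ is the sum of the binary digits of~$k$. So the coefficient displayed has valuation
\[ \sum_{i=1}^n \bigl( s(k_i) - 1 \bigr) + \bigl( n - 1 - s(m-1) \bigr) \, . \]
Each $s(k_i) - 1$ is non-negative, and is zero exactly when $k_i$ is a power of~$2$. If $m < 2^n$, then $m-1$ can be written with $n$ binary digits, not all equal to~$1$. So the last term is also non-negative, and it is zero exactly when a single one of these digits is~$0$, that is, when $m = 2^n - 2^j$ with $0 \le j < n$.

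Let $B$ be the ring $\Z_{(2)}[t_1, \ldots, t_n]$ modulo terms of degree~$\ge 2^n$, viewed inside $B \otimes \Q$. We have just shown that $\log U = P + 2V$, where $V \in B$ has no constant term. As $P$ starts in degree~$2^{n-1}$, its square is zero in~$B$, and so
\[ U = \exp(P) \exp(2V) = (1 + P) \Bigl( 1 + \sum_{k \ge 1} \frac{2^k}{k!} V^k \Bigr) \, . \]
The sum is finite, and $2^k/k!$ has valuation $s(k) \ge 1$. Thus $U \equiv 1 + P$ modulo~$2B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sw}]
First let $f$ be a monomial. Allowing repetitions among the~$L_i$, we may write
\[ \rho = (L_1 - 1) \cdots (L_n - 1) = \sum_S (-1)^{n - |S|} \prod_{i \in S} L_i \, . \]
Then $w(\rho)$ is the product in Lemma~\ref{lem-log}, and the formula follows since $P_d = x_{[d]}$. It extends to integer combinations of monomials because, modulo degree~$\ge 2^n$, we have $(1+y)(1+y')^{\pm 1} = 1 + y + y'$ whenever $y$ and~$y'$ start in degree~$\ge 2^{n-1}$.
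\end{proof}

\subsection{The ideal property}

The following classical fact is usually deduced from Wu's formula \cite[\S8]{MS}. Here is a direct argument, based on the generating function for that formula.

\begin{lem} \label{lem-wu}
Let $\rho$ be an integer combination of line bundles. If $w(\rho) \ne 1$, then the smallest $d > 0$ with $w_d(\rho) \ne 0$ is a power of~$2$.
\end{lem}

\begin{proof}
Let $T$ be an indeterminate. For $y \in H^m(X)$ put
\[ \varphi(y) = \sum_{k=0}^m (1+T)^{m-k} \, T^k Sq^k y \, . \]
By the Cartan formula this defines a ring homomorphism from $\prod_m H^m(X)$ to $\prod_m (H^m(X)[T])$. If $t$ has degree~$1$, then $\varphi(1+t) = (1+t)(1+Tt)$. Since $w(\rho)$ is a product of factors $(1+t)^{\pm 1}$, it follows that
\[ \varphi(w(\rho)) = w(\rho) \cdot \sum_m T^m w_m(\rho) \, . \]
In degree~$d$ this reads $(1+T)^d w_d(\rho) = (1 + T^d) w_d(\rho)$. So $(1+T)^d = 1 + T^d$ in~$\ft[T]$, and $d$ is a power of~$2$.
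\end{proof}

\begin{prop} \label{prop-ideal}
For every space~$X$, the group $\id_X$ is an ideal of~$\W^*(X)$.
\end{prop}

\begin{proof}
Let $x \in \id_X^n$ and $y \in \W^m(X)$; we must show that $\theta_{n+m}(xy) = 0$. By the splitting principle we may suppose that $x$ and~$y$ are homogeneous polynomials in classes $t_i = w_1(L_i)$. By additivity and induction on~$m$, it suffices to treat $y = t_i$.

Write $x = f(t_1, \ldots, t_r)$ and let $\rho$ be as in Theorem~\ref{thm-sw}. Since $\theta_n x = 0$, the classes $w_d(\rho)$ vanish for $0 < d \le 2^{n-1}$, and hence for $0 < d < 2^n$ by Lemma~\ref{lem-wu}. By Theorem~\ref{thm-sw}, this means that $x_{[2^n - 2^j]} = 0$ for $0 \le j < n$. Now $Sq^{-1}$ is multiplicative, so \eqref{eq-inverse} gives
\[ \theta_{n+1}(x t_i) = (x t_i)_{[2^n]} = \sum_{j=0}^{n-1} x_{[2^n - 2^j]} \, t_i^{2^j} = 0 \, . \qedhere \]
\end{proof}

\section{Graded $K$-theory} \label{sec-character}

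After fixing notation for the $\gamma$-filtration, we finish the proof of Theorem~\ref{thm-A}.

\subsection{The $\gamma$-filtration}

Let $K$ be $KO(X)$ or a representation ring, with its exterior powers~$\lambda^k$, and let $I$ be the ideal of elements of rank~$0$. Put $\gamma^k(\xi) = \lambda^k(\xi + k - 1)$. The series $\gamma_T(\xi) = \sum_k \gamma^k(\xi) T^k$ takes sums to products, and $\gamma_T(L-1) = 1 + (L-1)T$ for a line bundle~$L$ (see~\cite[Chapter~III]{FL}).

For $n \ge 1$, the group $\Gamma^n$ is spanned by the products $\gamma^{k_1}(\xi_1) \cdots \gamma^{k_s}(\xi_s)$ with $\xi_i \in I$ and $\sum k_i \ge n$. One has $\Gamma^1 = I$, and one sets $\Gamma^0 = K$ and $\gr K = \bigoplus_n \Gamma^n/\Gamma^{n+1}$. The Chern class $c_k(\rho) \in \gr^k K$ is the class of $\gamma^k(\rho - \rk \rho)$. By construction, the $c_k(\xi)$ with $k \ge 1$ and $\xi \in I$ generate the ring~$\gr K$.

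\subsection{Construction of~$\omega$}

\begin{prop} \label{prop-character}
There is a unique ring homomorphism $\omega$ from $\gr KO(X)$ to $\W^*(X)/\id_X$ taking each $c_k(\rho)$ to~$w_k(\rho)$. It is graded, and natural in~$X$.
\end{prop}

\begin{proof}
Let $M$ be an integer polynomial, homogeneous of weight~$n \ge 1$, in symbols $C_k(\xi)$ of weight~$k$, where $k \ge 1$ and $\xi \in I$. Substituting $\gamma^k(\xi)$ or $w_k(\xi)$ for $C_k(\xi)$ gives elements $M(\gamma) \in \Gamma^n$ and $M(w) \in \W^n(X)$. As Chern classes generate $\gr KO(X)$, the only thing to prove is that $M(\gamma) \in \Gamma^{n+1}$ implies $\theta_n M(w) = 0$. We claim that
\begin{equation} \label{eq-leading}
w(M(\gamma)) = 1 + \theta_n M(w) + (\text{terms of degree} > 2^{n-1}) \, .
\end{equation}
By the splitting principle we may suppose that each $\xi$ occurring in~$M$ has the form $\sum_i e_i (L_i - 1)$ with $e_i \in \Z$. Then
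\[ \gamma_T(\xi) = \prod_i \bigl( 1 + (L_i - 1) T \bigr)^{e_i} \, , \qquad \sum_k w_k(\xi) T^k = \prod_i (1 + t_i T)^{e_i} \, . \]
So $M(\gamma)$ and $M(w)$ are the values of one homogeneous polynomial of degree~$n$, at the $L_i - 1$ and at the~$t_i$ respectively. Theorem~\ref{thm-sw} now gives~\eqref{eq-leading}.

Applied in weights~$> n$, formula~\eqref{eq-leading} shows that $w_1, \ldots, w_{2^{n-1}}$ vanish on the additive generators of~$\Gamma^{n+1}$, and hence on all of~$\Gamma^{n+1}$. Applied in weight~$n$, it then shows that $\theta_n M(w) = w_{2^{n-1}}(M(\gamma)) = 0$ whenever $M(\gamma) \in \Gamma^{n+1}$.
\end{proof}

Propositions~\ref{prop-ideal} and~\ref{prop-character} together are Theorem~\ref{thm-A}.

\section{The map from Milnor $K$-theory} \label{sec-milnor}

We transfer $\omega$ to profinite groups, construct~$\zeta$, and compare the two.

\subsection{Profinite groups}

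Let $\Pi$ be a profinite group. Its representations are assumed to be finite-dimensional with open kernel. Then $R(\Pi,\kk)$, its $\gamma$-filtration, and $H^*(\Pi)$ are the directed colimits of the corresponding objects for the finite continuous quotients~$\pi$ of~$\Pi$.

Let $\W^*(\Pi) \subset H^*(\Pi)$ be generated by the Stiefel-Whitney classes of real representations, and define $\id_\Pi \subset \W^*(\Pi)$ by the equations $\theta_n x = 0$. Such an equation already holds on some~$B\pi$, so $\id_\Pi$ is an ideal by Proposition~\ref{prop-ideal}. When $\kk \subset \R$, a representation of~$\pi$ over~$\kk$ gives a real vector bundle over~$B\pi$, compatibly with sums, tensor products and exterior powers. Composing $\gr R(\pi,\kk) \to \gr KO(B\pi)$ with~$\omega$ and passing to the colimit, we obtain
\[ \omega \colon \gr R(\Pi,\kk) \otimes \ft \longrightarrow \W^*(\Pi)/\id_\Pi \, , \qquad c_i(\rho) \longmapsto w_i(\rho \otimes_\kk \R) \, . \]
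Every class in $H^1(\Pi)$ is $w_1$ of a character $\Pi \to \{\pm 1\}$, so $H^*(\Pi)_{dec} \subset \W^*(\Pi)$. We write $H^*(\Pi)_{dec}/\id_\Pi$ for the image of this subring modulo~$\id_\Pi$. It contains the image under~$\omega$ of $(\gr R(\Pi,\kk) \otimes \ft)_{dec}$.

The two groups which concern us are $G$ and the $W$-group $\G = Q/Q^4[Q^2,Q]$, where $Q$ is the maximal pro-$2$ quotient of~$G$ (see~\cite{minacspira}). Let $D_4$ be the group of the eight signed permutation matrices of size~$2$. It has exponent~$4$ and its squares are central. Hence \emph{every continuous homomorphism from $G$ to~$D_4$, or to~$\{\pm 1\}$, factors through~$\G$}. From now on $\Pi$ stands for either $G$ or~$\G$.

\subsection{The Steinberg relation}

The ring $k_*(F)$ is the $\ft$-algebra generated by symbols $\ell(a)$ of degree~$1$, for $a \in F^\times$, subject to $\ell(ab) = \ell(a) + \ell(b)$ and to the Steinberg relation $\ell(a)\ell(b) = 0$ for $a + b = 1$. The quadratic character of~$a$ is
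\[ \chi_a(\sigma) = \sigma(\sqrt a)/\sqrt a = \pm 1 \, , \]
regarded as a $1$-dimensional representation of~$\Pi$ over~$\kk$. In characteristic~$2$ square roots are unique, and $\chi_a = 1$.

\begin{prop} \label{prop-zeta}
If $\kk$ has characteristic~$\ne 2$, the rule $\ell(a) \mapsto c_1(\chi_a)$ defines a homomorphism of graded rings $\zeta \colon k_*(F) \to (\gr R(\Pi,\kk) \otimes \ft)_{dec}$.
\end{prop}

\begin{proof}
The first relation is respected, since $\chi_{ab} - 1$ differs from $(\chi_a - 1) + (\chi_b - 1)$ by $(\chi_a - 1)(\chi_b - 1) \in \Gamma^2$. It remains to show that this product lies in~$\Gamma^3$ when $a + b = 1$. If $F$ has characteristic~$2$ it is zero. Otherwise, choose $\alpha$ and~$\beta$ in the separable closure with
\[ \alpha^2 = 1 + \sqrt a \, , \qquad \beta^2 = 1 - \sqrt a \, . \]
As $\alpha^2 - \beta^2 = 2\sqrt a$ and $(\alpha\beta)^2 = b$ are non-zero, the roots $\pm\alpha, \pm\beta$ of $(T^2 - 1)^2 - a$ are distinct. The group~$G$ permutes them compatibly with signs. Matching them with the vectors $\pm e_1, \pm e_2$ of~$\kk^2$, we get a representation
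\[ \Delta \colon \Pi \longrightarrow D_4 \subset GL_2(\kk) \, . \]

The action on $\alpha^2 - \beta^2$ shows that $\chi_a(\sigma)$ is $1$ if $\Delta(\sigma)$ is diagonal and $-1$ if it is antidiagonal. The action on $\alpha\beta$ shows that $\chi_b(\sigma)$ is the product of the two non-zero entries of~$\Delta(\sigma)$. Therefore $\det \Delta = \chi_a\chi_b$, and conjugation by $\operatorname{diag}(1,-1)$ turns $\Delta$ into~$\chi_a\Delta$. In $R(\Pi,\kk)$ we thus have $(\chi_a - 1)\Delta = 0$ and
\[ \gamma^2(\Delta - 2) = \lambda^2(\Delta - 1) = 1 - \Delta + \chi_a\chi_b \, . \]
Using $\chi_a^2 = 1$, we conclude that
\begin{equation} \label{eq-steinberg}
(\chi_a - 1)(\chi_b - 1) = -(\chi_a - 1)\,\gamma^2(\Delta - 2) \, ,
\end{equation}
and the right-hand side is in~$\Gamma^3$.
\end{proof}

\subsection{The two squares}

Assume now that $F$ has characteristic~$\ne 2$ and that $\kk \subset \R$. Since $\theta_2 = 1$, the ideal $\id_\Pi$ is zero in degree~$2$. Applying $\omega$ to the relation $c_1(\chi_a)c_1(\chi_b) = 0$ therefore gives $w_1(\chi_a)w_1(\chi_b) = 0$ in~$H^2(\Pi)$, for $a + b = 1$. So $\ell(a) \mapsto w_1(\chi_a)$ defines a ring homomorphism
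\[ h_F \colon k_*(F) \longrightarrow H^*(\Pi)_{dec} \, . \]
For $\Pi = G$ this is Milnor's map, and for $\Pi = \G$ it is the lift of Milnor's map through inflation. As in the Introduction, we also write $\ell(-1)$ for $w_1(\chi_{-1})$.

\begin{lem} \label{lem-field}
For $x \in H^*(G)_{dec}$ of degree~$n \ge 1$, we have $\theta_n x = \ell(-1)^{2^{n-1} - n} x$.
\end{lem}

\begin{proof}
We may take $x = t_1 \cdots t_n$ with $t_i \in H^1(G)$, so that $\theta_n x = P_{2^{n-1}}(t_1, \ldots, t_n)$. Kummer theory and the identity $\ell(a)^2 = \ell(-1)\ell(a)$ of~\cite[\S1]{milnor} give $t_i^2 = \ell(-1)t_i$. Hence every monomial of~$P_{2^{n-1}}$ takes the value $\ell(-1)^{2^{n-1} - n} x$. The number of these monomials is odd: if all the variables in Lemma~\ref{lem-log} are set equal to one indeterminate~$t$, the product there becomes $(1+t)^{\pm 2^{n-1}} = 1 + t^{2^{n-1}} + \cdots$ modulo~$2$.
\end{proof}

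\begin{proof}[Proof of Theorem~\ref{thm-B}]
Proposition~\ref{prop-zeta} provides both maps~$\zeta$. The ring homomorphisms $\omega \circ \zeta$ and $h_F \bmod \id_\Pi$ are equal, because each sends the generator $\ell(a)$ to~$w_1(\chi_a)$. For $\Pi = \G$ this is the second square. For $\Pi = G$ it is the first square, with $\W^*(G) \to \W^*(G)/\id_G$ as its bottom row. Finally, Voevodsky's theorem~\cite{voevodsky} states that $h_F \colon k_*(F) \to H^*(F)$ is bijective. Hence $H^*(G)_{dec} = \W^*(G) = H^*(F)$, and then $\id_G = \id_F$ by Lemma~\ref{lem-field}.
\end{proof}

\end{document}
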